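# The classification of static decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all static decompositions of an arbitrary Riemannian or Lorentzian manifold, with no assumption on curvature, completeness or topology. They all come from the fibres of one canonical multiply warped product, and these fibres are Euclidean, hyperbolic, Minkowski or anti-de Sitter spaces. This removes the hypotheses from the classification theorems of Gutiérrez and Olea. It also gives the full list, asked for by Sánchez and Senovilla, of spacetimes whose static splitting is not unique. As a consequence, any two static splittings of a spacetime are related by an isometry.

## 1. Introduction

Manifolds are smooth and connected. Throughout, $(M,g)$ is Riemannian ($\varepsilon=1$) or Lorentzian ($\varepsilon=-1$). We write $N\times_\lambda F$ for the product with metric $g_N+\lambda^2g_F$, where $\lambda$ is a positive function on $N$. The base $N$ is Riemannian and may be a point.

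A *static field* is a Killing field $K$ with $\varepsilon g(K,K)>0$ and $K^\perp$ integrable. It is *standard* if $K=\partial_t$ for some global *static decomposition*
$$M=L\times_{\varepsilon f}\mathbb R:=(L\times\mathbb R,\ g_L+\varepsilon f^2dt^2).$$
Let $\mathcal S(M)$ be the set of standard static fields. The decomposition is *unique* if all elements of $\mathcal S(M)$ are constant multiples of one another.

### Previous results

Sánchez and Senovilla [SS] proved uniqueness for spacetimes with compact $L$. They left open the problem of finding "the full list of spacetimes violating the uniqueness". Uniqueness under topological assumptions on the base is also treated in [ARR], which I cite through the account in [CS].

The strongest classification I know of is due to Gutiérrez and Olea [GO]. Suppose that $L$ is complete and that some $V\in\mathcal S(M)$ is not proportional to $\partial_t$. They prove the following.

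- Either $g=g_N+\lambda^2ds^2+\varepsilon f^2dt^2$, with $\lambda,f$ functions on $N$ and $V=\partial_s$, or $M=N\times_\lambda S$ for an undetermined static surface $S$ (Proposition 4.7).
- If $L$ has a point at which all sectional curvatures are positive, then $S$ can be taken of constant curvature $\le 0$, with $V$ tangent to $S$ (Theorem 5.1, their main theorem).
- If $M$ is Einstein, then $S$ again has constant curvature $\le0$ (Theorem 5.2).

They give local versions under the same curvature hypotheses. They also prove uniqueness when the lightlike sectional curvature has no zero at some point (Theorem 5.7). They remark that it is not known whether the bases of two decompositions are isometric, and they ask for a sharper classification, at least in dimensions 3 and 4.

Tod [T] and He, Petersen and Wylie [HPW] study the related problem of several warping functions over one fixed base.

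### Model spaces

The *model spaces* of sign $\varepsilon$ and their *model fields* are the following.

- The space $\mathbb R^m_\varepsilon$, $m\ge1$, is Euclidean or Minkowski space. Its model fields are the constant fields with $\varepsilon g(K,K)>0$.
- For $m\ge2$, give $E=\mathbb R^{m+1}$ the form $-w_0^2+\varepsilon w_1^2+w_2^2+\dots+w_m^2$. Hyperbolic space $\mathbb H^m_1$ is one sheet of the quadric $\langle w,w\rangle=-1$. Anti-de Sitter space $\mathbb H^m_{-1}$ is the universal cover of this quadric. A plane $P\subset E$ with basis $e_1,e_2$ defines, up to a nonzero factor, the Killing field
$$K_P(w)=\langle e_1,w\rangle e_2-\langle e_2,w\rangle e_1 .$$
The model fields are the $K_P$ with $P$ negative definite if $\varepsilon=-1$, and with $P$ Lorentzian or degenerate if $\varepsilon=1$.

### New results

**Theorem A.** *Suppose $\mathcal S(M)\neq\emptyset$. Then there are a Riemannian manifold $B$, positive functions $\lambda_i$ on $B$, and model spaces $F_1,\dots,F_k$ of sign $\varepsilon$ such that*
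$$M=B\times F_1\times\dots\times F_k,\qquad g=g_B+\sum_{i}\lambda_i^2\,g_{F_i},\tag{1}$$
*and $\mathcal S(M)$ is exactly the set of lifts of the model fields of the individual $F_i$. The foliations by the $F_i$ are determined by $(M,g)$ up to order. If $M$ is Lorentzian, then $k=1$.*

The next theorem is the hypothesis-free form of the main theorem of [GO].

**Theorem B.** *Let $K,V\in\mathcal S(M)$ be non-proportional. Then one of the following holds.*

1. *$\varepsilon=1$ and $M=(N\times\mathbb R^2,\ g_N+\lambda^2ds^2+\mu^2dt^2)$, with $\lambda,\mu$ functions on $N$, $K=\partial_t$ and $V=\partial_s$.*
2. *$M=N\times_\lambda\mathbb R^2_\varepsilon$ or $M=N\times_\lambda\mathbb H^2_\varepsilon$, and $K,V$ are lifts of model fields.*
3. *$M=N\times_\lambda\mathbb H^3_\varepsilon$, and $K,V$ are lifts of model fields $K_P,K_Q$ with $P\cap Q=0$.*

*All three cases occur. In case 3, no two-dimensional foliation is tangent to both $K$ and $V$.*

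In case 3 the base of $K$ is $N\times_\lambda\mathbb H^2_1$, which has a negatively curved plane at every point. The curvature hypothesis of [GO, Theorem 5.1] therefore excludes case 3, and cases 1 and 2 give their list. Since $\mathbb H^3_\varepsilon=\mathbb R\times_{\cosh}\mathbb H^2_\varepsilon$, the conclusion of [GO, Theorem 5.2] holds without completeness and without the Einstein condition.

Part (a) of the next corollary solves the problem of Sánchez and Senovilla.

**Corollary C.** *Let $M=L\times_{-f}\mathbb R$.*

*(a) The decomposition fails to be unique if and only if, up to isometry,*
$$L=(N\times\mathbb R,\ g_N+\lambda(x)^2ds^2),\qquad f(x,s)=\lambda(x)\cosh(rs)$$
*for some Riemannian manifold $N$, positive function $\lambda$ on $N$, and constant $r\ge0$.*

*(b) For any $K,V\in\mathcal S(M)$, some isometry of $M$ takes $K$ to a constant multiple of $V$. Hence the spacetime determines the triple $(L,g_L,f)$ up to isometry and multiplication of $f$ by a constant.*

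*(c) The decomposition is unique in each of the following cases:*

- *$L$ has finite volume, or is not diffeomorphic to a product $N\times\mathbb R$;*
- *$f$ has a strict local maximum;*
- *$\dim M\ge 3$ and, at one point, every null vector lies in some degenerate plane of nonzero lightlike sectional curvature.*

The first criterion extends the theorem of [SS]. The last extends [GO, Theorem 5.7], which requires all degenerate planes at the point to have nonzero curvature.

**Corollary D.** *A Riemannian $n$-manifold has at most $n$ standard static fields up to isometries and constant factors. The bound is attained for every $n$.*

We also treat static fields that are not standard.

**Theorem E.** *(a) Suppose there is a static field near $p\in M$. Then a neighbourhood of $p$ has the form (1), with fibres $F_i$ of constant curvature (of any sign), in such a way that the germs of static fields at $p$ are exactly the lifts of the static germs of the individual $F_i$. If $M$ is Lorentzian, then $k=1$.*

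*(b) Let $M=L\times_{-f}\mathbb R$ with $L$ complete and simply connected. Then $M=N\times_\lambda F$, where $F$ is Minkowski space, anti-de Sitter space or its Poincaré patch, and the static fields of $M$, complete or not, are exactly the lifts of those of $F$.*

The method is to study the span of all standard static fields. This span is a Lie algebra, and its orbits turn out to be the fibres in (1). Warped products were obtained from isometric actions and from families of totally geodesic hypersurfaces by Zeghib [Z1, Z2], and from algebras of Killing fields in [HPW]. The passage from "conformal" to "homothetic" in Lemma 4 is the same as in [Z2].

## 2. Preliminaries

We use the curvature formulas for warped products [ON, Ch. 7] and the following standard facts (see [ON, Ch. 9]).

- Killing fields are determined by their 1-jet at a point, so they form a finite-dimensional Lie algebra.
- The complete Killing fields form a subalgebra, which corresponds to the Lie group of isometries.
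- Homogeneous Riemannian manifolds are complete.
- If $X,Y$ are Killing and $\phi_s$ is the local flow of $X$, then $(\phi_s)_*Y=e^{-s\operatorname{ad}X}Y$ wherever the left side is defined. In particular, $\phi_s$ preserves any space $\mathfrak h$ of Killing fields with $[X,\mathfrak h]\subset\mathfrak h$.

### Static fields

For a static field $K$, put
$$a_K=\tfrac12\nabla\log|g(K,K)|,\qquad \theta_K=\frac{g(K,\cdot)}{g(K,K)} .$$
Then $a_K\perp K$, and
$$\nabla_XK=g(a_K,X)K-g(K,X)a_K.\tag{2}$$
Indeed, both sides define skew bilinear forms, both forms vanish on $K^\perp\times K^\perp$, and both sides have the same inner product with $K$.

It follows from (2) that $\theta_K$ is closed and that the leaves of $K^\perp$ are totally geodesic. For two static fields, (2) gives
$$[K,V]=g(a_V,K)V-g(a_K,V)K+g(K,V)(a_K-a_V).\tag{3}$$
Since $g(K,\gamma')$ is constant along a geodesic $\gamma$,
$$\theta_K(\gamma')\ \text{ is either identically zero or nowhere zero.}\tag{4}$$

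A static field $K$ is standard if and only if it is complete and $\theta_K=dt_K$ for some function $t_K$. For the nontrivial direction, note that $Kt_K=1$. The flow of $K$ then identifies $t_K^{-1}(0)\times\mathbb R$ with $M$, and this is a static decomposition.

Isometries and Killing fields of $F$ lift to $N\times_\lambda F$, and the form $\theta$ of a lifted field is the pull-back of the original form. So a Killing field on $F$ is static, or standard static, if and only if its lift is.

### Normal forms

Let $H^{m-1}$ be hyperbolic space of curvature $-1$, with $H^1=\mathbb R$, and let $\rho$ be the distance from a point. Consider the static metrics

- **(I)** $|dx|^2+\varepsilon\,dt^2$ on $\mathbb R^{m-1}\times\mathbb R$;
- **(II)** $g_{H^{m-1}}+\varepsilon\cosh^2\!\rho\;dt^2$ on $H^{m-1}\times\mathbb R$;
- **(III)** $z^{-2}(dz^2+|dx|^2+\varepsilon\,dt^2)$, where $z>0$, $x\in\mathbb R^{m-2}$, $t\in\mathbb R$.

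Metric (I) is $\mathbb R^m_\varepsilon$. Metric (II) is $\mathbb H^m_\varepsilon$, and $\partial_t=K_P$ for the $(w_0,w_1)$-plane $P$. For $\varepsilon=1$, metric (III) is $\mathbb H^m_1$, and $\partial_t=K_P$ with $P$ degenerate. For $\varepsilon=-1$, metric (III) is the *Poincaré patch*, which is not a model space.

The isometries of $\mathbb H^m_\varepsilon$ are those induced by linear isometries of $E$ (preserving the sheet if $\varepsilon=1$). By Witt's theorem they act transitively on the planes of each type. This gives:

**(M)** *Up to isometry and a constant factor, the model fields are exactly the fields $\partial_t$ in (I), in (II), and in (III) with $\varepsilon=1$. In particular, they are standard static.*

**Lemma 1.** *Let $F=\Sigma\times_{\varepsilon f}\mathbb R$ have constant curvature, with $\Sigma$ complete and simply connected. After rescaling the metric and $t$ by constants, this decomposition is (I), (II) or (III).*

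*Proof.* The case $m=\dim F=1$ is trivial. Otherwise let $c$ be the curvature. A unit vector $X\in T\Sigma$ and $\partial_t$ span a plane of curvature $-\operatorname{Hess}f(X,X)/f$, so $\operatorname{Hess}f=-cf g_\Sigma$. Thus $f''=-cf$ along every unit speed geodesic of $\Sigma$. Since $f>0$ and $\Sigma$ is complete, $c\le0$, and $f$ is constant if $c=0$.

The totally geodesic slice $\Sigma$ is a line or has constant curvature $c$. Hence $c=0$ gives (I).

If $c<0$, rescale to $c=-1$. Then $\Sigma=H^{m-1}$, which we view as a hyperboloid in Minkowski space. Solutions of $\operatorname{Hess}f=fg_\Sigma$ are determined by their 1-jet at a point, so they are exactly the linear functions $-\langle e,\cdot\rangle$. Positivity forces $e$ to be timelike or null. In the first case $f$ is a multiple of $\cosh\rho$. In the second it is a multiple of $1/z$ in half-space coordinates. ∎

## 3. Local structure

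Let $\mathcal C$ be a set of fields that are static near $p$. Form the graph on $\mathcal C$ in which $K$ and $V$ are joined when $g(K,V)(p)\ne0$. We call $\mathcal C$ *linked at $p$* if this graph is connected, and we use the same word for sets of vectors.

In the Lorentzian case every such set is linked, because two timelike vectors are never orthogonal. In both signatures, any subspace spanned by values of static fields is nondegenerate and has positive definite orthogonal complement.

**Lemma 2.** *If $\mathcal C$ is linked at $p$ and $D_p=\operatorname{span}\{K(p):K\in\mathcal C\}$, then all nondegenerate planes in $D_p$ have the same sectional curvature.*

*Proof.* Choose a maximal independent linked set $v_1,\dots,v_m$ among the values $K(p)$. It spans $D_p$. Otherwise, by connectedness, some value outside its span would be non-orthogonal to a value inside the span, hence to some $v_i$, and could be added.

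Let $\mathcal R$ be the self-adjoint curvature operator on $\Lambda^2T_pM$. The hyperplane $v_i^\perp$ is tangent to a totally geodesic hypersurface. So $\mathcal R$ preserves $\Lambda^2v_i^\perp$, and therefore also its orthogonal complement $v_i\wedge T_pM$. For $i\neq j$, the intersection of $v_i\wedge T_pM$ and $v_j\wedge T_pM$ is the line through $v_i\wedge v_j$. Hence
$$\mathcal R(v_i\wedge v_j)=c_{ij}\,v_i\wedge v_j .$$
It remains to show that all $c_{ij}$ are equal. We use the fact that non-orthogonal eigenvectors of $\mathcal R$ have the same eigenvalue.

Suppose $\{v_i,v_j,v_l\}$ is linked, with Gram matrix $\Gamma$. The Gram matrix of $v_j\wedge v_l,\ v_l\wedge v_i,\ v_i\wedge v_j$ is $(\det\Gamma)\Gamma^{-1}$. An invertible matrix is block diagonal for a partition of the indices if and only if its inverse is. So these three bivectors are linked, and $c_{ij}=c_{jl}=c_{li}$. Thus adjacent edges of the graph on $v_1,\dots,v_m$ carry the same eigenvalue, and $c_{ij}$ has a single value $c$ on all edges.

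Now let $v_i,v_l$ be at graph distance $d\ge2$. Choose a neighbour $v_j$ of $v_i$ at distance $d-1$ from $v_l$. Since $v_i\perp v_l$,
$$\langle v_i\wedge v_l,\ v_j\wedge v_l\rangle=g(v_i,v_j)\,g(v_l,v_l)\neq0 .$$
So $c_{il}=c_{jl}$, and this equals $c$ by induction on $d$. ∎

A *static algebra* is a nonzero Lie algebra $\mathfrak g$ of Killing fields on $M$ such that, for each $p\in M$, $\mathfrak g$ is spanned by a set of fields that are static near $p$. It is *linked* if, for each $p$, this set can be chosen linked at $p$. The set can always be taken finite, and then it has these properties on a whole neighbourhood of $p$. We write $D_p=\{X(p):X\in\mathfrak g\}$.

**Lemma 3.** *For a static algebra, $D$ has constant rank, and both $D$ and $D^\perp$ are integrable.*

*Proof.* Work near a point $p$, with a finite spanning set $\mathcal C$ of static fields and local primitives $t_K$ of the forms $\theta_K$. Let $N$ be the image under $\exp_p$ of a small ball in $D_p^\perp$. By (4), every $t_K$ with $K\in\mathcal C$ is constant on $N$. So for $q\in N$ we have $D_q\perp T_qN$, and hence $\dim D_q\le\dim D_p$.

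The local flows of $\mathfrak g$ preserve $D$. The images of $N$ under these flows fill a neighbourhood of $p$, because $T_pN\oplus D_p=T_pM$. Thus $\dim D_q\le\dim D_p$ for all $q$ near $p$. The reverse inequality holds near $p$ by continuity, so the rank is constant.

The distribution $D$ is integrable because $\mathfrak g$ is a Lie algebra. The distribution $D^\perp$ is integrable because it is the common kernel of the closed forms $\theta_K$. ∎

A *box* is an open subset of $M$ identified with a product $N\times F$ of connected manifolds, so that $TN=D^\perp$ and $TF=D$. By Lemma 3, every point lies in a box.

A Killing field $V$ with $[V,\mathfrak g]\subset\mathfrak g$ preserves $D$ and $D^\perp$. On a box it therefore has the form
$$V(x,y)=V'(x)+V''(y),\tag{5}$$
with $V'$ a field on $N$ and $V''$ a field on $F$. In particular, the elements of $\mathfrak g$ are lifts of fields on $F$.

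**Lemma 4.** *For a linked static algebra, every box is a warped product $N\times_\lambda F$, and $F$ has constant curvature.*

*Proof.* Write $g=g'+g''$ according to $D^\perp\oplus D$. The elements of $\mathfrak g$ are Killing fields lifted from $F$, and they span $TF$. So $g'$ does not depend on $y\in F$.

Near any point, take a linked spanning set $\mathcal C$ of static fields. If $K,V\in\mathcal C$ are not orthogonal at a point, then (3) shows that $a_K-a_V\in D$ there. Hence the $D^\perp$-component $a$ of $a_K$ is the same for all $K\in\mathcal C$. For $X\in D^\perp$, formula (2) becomes $\nabla_XK=g(a,X)K$. Therefore
$$X\,g(K,V)=2g(a,X)\,g(K,V)\qquad(K,V\in\mathcal C).$$
For a fixed $K_0\in\mathcal C$, the ratios $g(K,V)/g(K_0,K_0)$ are thus locally independent of $x\in N$. So the conformal class of $g''$ does not depend on $x$.

Fix $x_0$ and let $g_F$ be the metric of $\{x_0\}\times F$. Then $g''=\mu(x,y)\,g_F$ with $\mu>0$. Each $K\in\mathfrak g$ is Killing for both $g_F$ and $\mu(x,\cdot)g_F$, so $K\mu=0$. Hence $\mu=\lambda(x)^2$.

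For a nondegenerate plane $\Pi$ tangent to $F$,
$$\sec_M(\Pi)=\frac{\sec_F(\Pi)-|\nabla\lambda|^2}{\lambda^2}.$$
By Lemma 2, $\sec_F$ depends only on the point. It is invariant under $\mathfrak g$, which spans $TF$, so it is constant. ∎

**Lemma 5.** *Let $\mathfrak g$ be a static algebra and $\mathfrak h$ a vector space of Killing fields with $[\mathfrak g,\mathfrak h]\subset\mathfrak g\cap\mathfrak h$. If the values of $\mathfrak g$ and $\mathfrak h$ are orthogonal at one point, then they are orthogonal everywhere, and $[\mathfrak g,\mathfrak h]=0$.*

*Proof.* The set $Z$ of points where they are orthogonal is closed, and it is invariant under the local flows of $\mathfrak g$. Take a box around a point $(x_0,y_0)\in Z$. Each $V\in\mathfrak h$ has the form (5) with $V''(y_0)=0$. So $N\times\{y_0\}\subset Z$, and by invariance the whole box lies in $Z$. Thus $Z=M$.

A field in $\mathfrak g\cap\mathfrak h$ now takes values in $D\cap D^\perp=0$, so $[\mathfrak g,\mathfrak h]=0$. ∎

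## 4. The global splitting

**Proposition 6.** *Let $\mathfrak g$ be a linked static algebra spanned by a set $\mathcal C\subset\mathcal S(M)$. Then $M=N\times_\lambda F$, where $F$ is a model space and $TF=D$. Every $K\in\mathcal C$ is the lift of a model field.*

*Proof.* All fields in $\mathfrak g$ are complete. Let $G$ be the corresponding connected Lie group of isometries. Its orbits are the leaves of $D$, and by Lemma 4 each has constant curvature.

Let $F$ be any orbit and let $K\in\mathcal C$. The restriction of $K$ to $F$ is a complete Killing field whose form $\theta$ is $d(t_K|_F)$. It is therefore standard static, and $F=\Sigma\times_{\varepsilon f}\mathbb R$ with $K=\partial_t$.

*Step 1: $\Sigma$ is complete.* Let $\sigma$ be the isometry $t\mapsto -t$ of $F$. For $X\in\mathfrak g$, the field $X|_F+\sigma_*(X|_F)$ is a complete Killing field of $F$. Along the closed hypersurface $\Sigma\times\{0\}$ it equals twice the tangential part of $X$. These fields restrict to complete Killing fields of $\Sigma$ that span every tangent space. So the Riemannian manifold $\Sigma$ is homogeneous, hence complete.

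*Step 2: $\Sigma$ is simply connected, and the functions $t_V$, $V\in\mathcal C$, separate the points of $F$.* Let $\gamma$ be a nonconstant geodesic of $F$. Since $\mathcal C$ spans $TF$, some $V\in\mathcal C$ is not orthogonal to $\gamma'(0)$. By (4), applied in $F$, the function $t_V$ is strictly monotone along $\gamma$.

In particular, the totally geodesic slice $\Sigma$ has no nonconstant geodesic loop. In a complete Riemannian manifold, every element of the fundamental group is represented by a geodesic loop. So $\Sigma$ is simply connected.

If two distinct points of $F$ are not separated by $t_K$, they lie in one slice $\Sigma\times\{t\}$. By Step 1 they are joined by a geodesic, so some $t_V$ separates them.

*Step 3: after rescaling, $F$ is a model space and $K|_F$ is a model field.* By Lemma 1 and (M), we only have to exclude the Poincaré patch
$$g_F=z^{-2}(dz^2+|dx|^2-dt^2).$$
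On the patch, the equation $\operatorname{Hess}u=u\,g_F$ is solved by the $m+1$ functions
$$\frac1z,\qquad \frac{x_i}{z},\qquad \frac tz,\qquad \frac{z^2+|x|^2-t^2}{z},$$
which are the linear coordinates of its standard embedding in the quadric. They span all solutions, because a solution is determined by its 1-jet at a point.

In a positive solution, the coefficient of the last function is $\ge0$ (let $z\to\infty$) and $\le0$ (let $t\to\infty$). The coefficients of $x_i/z$ and $t/z$ must then vanish as well. So the positive solutions are the positive multiples of $1/z$. It follows that every isometry of the patch preserves $d\log z$ and the dual vector field $z\partial_z$.

A complete Killing field $V$ therefore has $V(\log z)=\kappa$ constant and commutes with $z\partial_z$. That is, $V=\kappa z\partial_z+Y$, where $Y$ is a field in the variables $(x,t)$ alone. Then $z^2g_F(V,V)$ equals $\kappa^2z^2$ plus a function of $(x,t)$. If $V$ is timelike everywhere, letting $z\to\infty$ gives $\kappa=0$. So every $V\in\mathcal C$ is tangent to the level sets of $z$. This contradicts the fact that $\mathcal C$ spans $TF$.

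*Step 4: every leaf $N$ of $D^\perp$ meets every orbit exactly once.* Each $t_V$ is constant on $N$. By Step 2, $N$ meets each orbit at most once.

The map $G\times N\to M$ is a submersion, so $G\cdot N$ is open. Since $G$ permutes the leaves of $D^\perp$, two sets of the form $G\cdot N$ are equal or disjoint. As $M$ is connected, $G\cdot N=M$.

*Step 5: $M$ is a box.* Fix a leaf $N$ of $D^\perp$ and a point $p\in N$. Let $F=G\cdot p\cong G/G_p$. If $\phi\in G$ fixes one point of $N$, then $\phi(N)=N$, and by Step 4 $\phi$ fixes $N$ pointwise. So all points of $N$ have the same stabilizer $G_p$.

Consequently the map
$$\Psi:N\times F\to M,\qquad \Psi(x,\phi(p))=\phi(x),$$
is well defined and smooth, and by Step 4 it is bijective. Its differential maps $TN$ onto $D^\perp$ and $TF$ onto $D$. So $\Psi$ is a diffeomorphism, and $M$ is a box. Lemma 4 and Step 3 finish the proof, the constant rescaling of $F$ being absorbed in $\lambda$. ∎

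## 5. Proofs of Theorems A and E

### Proof of Theorem A

Fix $p\in M$. Let $\mathcal C_1,\dots,\mathcal C_k$ be the components of the graph on $\mathcal S(M)$ defined by non-orthogonality at $p$. We have $k\le\dim M$, and $k=1$ in the Lorentzian case. Put $\mathfrak g_i=\operatorname{span}\mathcal C_i$.

Let $V\in\mathcal C_i$, and let $\phi_s$ be the flow of some $K\in\mathcal S(M)$. Each $\phi_s$ is a global isometry, so $(\phi_s)_*V\in\mathcal S(M)$. For small $s$ this field is not orthogonal to $V$ at $p$, so it lies in $\mathcal C_i$. Differentiating at $s=0$ gives $[K,V]\in\mathfrak g_i$. Hence
$$[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_i\cap\mathfrak g_j\quad\text{for all }i,j.\tag{6}$$

So each $\mathfrak g_i$ is a static algebra. By Lemma 5, for $i\ne j$ the algebras $\mathfrak g_i$ and $\mathfrak g_j$ commute and are orthogonal everywhere. The partition of $\mathcal S(M)$ defined at any other point therefore refines the partition defined at $p$. By symmetry the two partitions coincide. Thus each $\mathcal C_i$ is linked at every point.

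We now show, by induction on $k$, that any $k$ commuting, mutually orthogonal, linked static algebras, spanned by sets $\mathcal C_i$ of standard static fields, give a decomposition (1) in which $\mathcal C_i$ consists of lifts of model fields of $F_i$ and spans $TF_i$.

Proposition 6 gives $M=N\times_{\lambda_k}F_k$, which settles the case $k=1$. Let $V\in\mathcal C_j$ with $j<k$. By (5) and orthogonality, $V$ is the lift of a field on $N$. The equation $\mathcal L_Vg=0$ says that this field is Killing on $N$ and that $V\lambda_k=0$. The field is complete, and its form $\theta$ is the restriction of $dt_V$, so it is standard static on $N$.

The induction hypothesis now applies to $\mathfrak g_1,\dots,\mathfrak g_{k-1}$ on $N$, and gives $N=B\times F_1\times\dots\times F_{k-1}$. The function $\lambda_k$ is annihilated by fields spanning each $TF_j$, so it is a function on $B$. This proves (1).

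Every element of $\mathcal S(M)$ lies in some $\mathcal C_i$, so it is the lift of a model field. Conversely, lifts of model fields are standard static by (M).

For the uniqueness statement, note that the model fields of a model space take every value $v$ with $\varepsilon g(v,v)>0$ at a given point, by isotropy. So in any decomposition with the stated property, the lifts from $F_i$ form one component of the graph and span $TF_i$. This determines the foliations. ∎

### Proof of Theorem E

(a) The germs of Killing fields at $p$ form a finite-dimensional Lie algebra. Replace $M$ by a connected neighbourhood of $p$ on which all of them are defined. Let $\mathcal C_1,\dots,\mathcal C_k$ be the components, for non-orthogonality at $p$, of the set of Killing fields that are static near $p$. Put $\mathfrak g_i=\operatorname{span}\mathcal C_i$. Again $k=1$ in the Lorentzian case.

Let $K$ be Killing and $V\in\mathcal C_i$. For small $s$, the field $e^{-s\operatorname{ad}K}V$ agrees near $p$ with the image of $V$ under the local flow of $K$. It is therefore static near $p$ and lies in $\mathcal C_i$. So (6) holds.

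Each $\mathcal C_i$ has a finite subset that spans $\mathfrak g_i$ and is linked at $p$. After shrinking $M$ again, each $\mathfrak g_i$ is a linked static algebra. By Lemma 5, these algebras commute and are mutually orthogonal.

Now repeat the induction in the proof of Theorem A, with "static" in place of "standard static", and with Lemma 4 on a box around $p$ in place of Proposition 6. This gives (1) near $p$, with fibres of constant curvature and with $\mathfrak g_i$ lifted from $F_i$. Every static germ lies in some $\mathfrak g_i$. Since a Killing field on a fibre is static if and only if its lift is, (a) follows.

(b) Let $\mathfrak g$ be the Lie algebra generated by all static fields of $M$. For any $p$, the flow argument just given shows that the elements of $\mathfrak g$ that are static near $p$ span an ideal. This ideal contains the generators, so it equals $\mathfrak g$. Thus $\mathfrak g$ is a static algebra, and it is linked because $M$ is Lorentzian.

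By Lemma 4, $D^\perp$ and $D$ are locally the two foliations of a warped product, and $\partial_t\in\mathfrak g$ is lifted from the fibre. Hence, on $L=L\times\{0\}$, the distributions $D^\perp$ and $D\cap TL$ are locally the two foliations of a warped product.

We use Hiepko's theorem [H] (see also [PR]): if two foliations of a complete, simply connected Riemannian manifold are locally the base and fibre foliations of a warped product, then they are so globally. It gives $L=N\times\Sigma$, with $\Sigma$ complete and simply connected.

The flow of $\partial_t$ preserves $D$, so $M=N\times(\Sigma\times\mathbb R)$ is a box. By Lemma 4 it is a warped product whose fibre $F=\Sigma\times\mathbb R$ has constant curvature. Lemma 1 identifies $F$. All static fields lie in $\mathfrak g$, so they are lifts from $F$. ∎

## 6. Proofs of Theorem B and the corollaries

We use the identity
$$N\times_\lambda(N'\times_\mu F)=(N\times_\lambda N')\times_{\lambda\mu}F$$
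and the following splitting of $\mathbb H^m_\varepsilon$.

Let $W\subset E$ be a subspace of dimension $d+1\ge3$ with $W^\perp$ positive definite. For $y\in W^\perp$ and $w$ in the quadric of $W$, consider
$$(y,w)\mapsto y+\mu(y)\,w,\qquad \mu(y)=\sqrt{1+|y|^2}.$$
This is a diffeomorphism onto the quadric of $E$. It pulls the metric back to $(|dy|^2-d\mu^2)+\mu^2\langle dw,dw\rangle$. Taking one sheet, or the universal cover, we get
$$\mathbb H^m_\varepsilon=H^{m-d}\times_\mu\mathbb H^d_\varepsilon,\tag{7}$$
where $H^0$ is a point. For $P\subset W$, the field $K_P$ is the lift of the corresponding field on $\mathbb H^d_\varepsilon$.

### Proof of Theorem B

Apply Theorem A. Suppose first that $K$ and $V$ come from different fibres, so that $\varepsilon=1$. Decompose each of these two fibres along its field, and absorb all remaining factors in $N$. This gives case 1.

Suppose next that they come from the same fibre $F$. If $F$ is flat, split off the plane they span. This gives case 2.

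If $F=\mathbb H^m_\varepsilon$, write $K=K_P$ and $V=K_Q$, and put $W=P+Q$. Since $P\neq Q$, the dimension of $W$ is 3 or 4. If $\varepsilon=-1$, or if $\varepsilon=1$ and $W$ contains a timelike vector, then $W^\perp$ is positive definite. In that situation (7) gives case 2 or case 3.

The remaining possibility is that $\varepsilon=1$ and $W$ contains no timelike vector. Then $P$ and $Q$ are degenerate and contain the same null line. Place this line at infinity in the half-space model (III). The fields $K$ and $V$ become independent translations parallel to the boundary. Splitting off the plane they span, with warping function $1/z$, gives case 2.

All three cases occur, because lifts of model fields are standard static. For case 3, take $P$ nondegenerate and $Q$ a generic small perturbation of $P$.

It remains to prove the last assertion. In case 3 we have $E=P\oplus Q$. Write $K(w)=Aw$ and $V(w)=A'w$, where $A,A'$ are skew with images $P,Q$. The two fields are pointwise independent, and their bracket is $\pm(AA'w-A'Aw)$.

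Suppose they were tangent to a two-dimensional foliation. Taking $P$-components, we would have $AA'w\wedge Aw=0$ on the quadric. This identity is homogeneous and polynomial, so it would hold on all of $E$. The map $w\mapsto(Aw,A'w)$ is an isomorphism $E\to P\times Q$, since its kernel is $P^\perp\cap Q^\perp=0$. It would follow that $AQ=0$, that is, $P\perp Q$.

For $\varepsilon=-1$ this would make $E$ negative definite. For $\varepsilon=1$ it would give two independent orthogonal causal vectors in a Lorentzian vector space. Both are impossible. ∎

### Proof of Corollary C

By Theorem A, $M=B\times_{\lambda_1}F$, and $\partial_t$ is the lift of a model field.

(a) Suppose the decomposition is not unique. Then $\dim F\ge2$. If $F$ is flat, split off a plane containing $\partial_t$. Otherwise $\partial_t=K_P$, and we apply (7) to a three-dimensional subspace $W\supset P$. In both cases, (M) gives
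$$g=g_N+\mu^2\big(d\sigma^2-\cosh^2(\delta\sigma)\,d\tau^2\big),\qquad \partial_t=C\,\partial_\tau,$$
on $N\times\mathbb R^2$, with $\mu$ a function on $N$, $\delta\in\{0,1\}$ and $C>0$. The base $L$ is a level set of $\tau$, and $f=C\mu\cosh(\delta\sigma)$. Put $\lambda=C\mu$, $s=\sigma/C$ and $r=C\delta$.

Conversely, for data of the stated form, $M$ is a warped product whose fibre $(\mathbb R^2,\ ds^2-\cosh^2(rs)\,dt^2)$ is homothetic to $\mathbb R^2_{-1}$ or $\mathbb H^2_{-1}$. Both spaces have non-proportional model fields.

(b) By (M), any two model fields of a Lorentzian model space $F$ are related by an isometry of $F$ and a constant factor. This isometry lifts to $M$. It maps the orthogonal leaves of one field to those of the other, and it matches the lengths of the fields up to that factor.

(c) Suppose the decomposition is not unique, and use (a). Then $L=N\times\mathbb R$ has infinite volume. The function $f$ is convex in $s$, so it has no strict local maximum.

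At any point, let $\ell$ be a null vector tangent to the $(s,t)$-surface. Then $\ell^\perp=TN\oplus\mathbb R\ell$, so every degenerate plane containing $\ell$ is spanned by $\ell$ and some $X\in TN$. By the warped product formulas, $g(R(X,\ell)\ell,X)$ is a multiple of $g(\ell,\ell)\operatorname{Hess}\lambda(X,X)$, which is zero. So none of the listed conditions can hold. ∎

### Proof of Corollary D

By Theorem A and (M), each flat fibre contributes at most one class of fields. Each hyperbolic fibre has dimension at least 2 and contributes at most two. The total is at most $\sum_i\dim F_i\le n$.

For sharpness, take the product of $\lfloor n/2\rfloor$ hyperbolic planes of distinct curvatures, together with a line if $n$ is odd. Each plane carries a field of type (II) and a field of type (III), and the line carries one field. Fields from different factors lie in Ricci eigenspaces with different eigenvalues. On a given plane, the length of the type (II) field attains its infimum and the length of the type (III) field does not. So these $n$ fields are pairwise inequivalent. ∎
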